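\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Normal extensions of infinite transcendence degree\\ are algebraically closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\chr}{char}

\begin{document}
\maketitle

\begin{abstract}
We prove that if a field extension $K/k$ has infinite transcendence degree
and is normal in the sense of Barbilian and Krull, then $K$ is algebraically
closed. This settles the infinite case of a problem raised by Krull in 1953.
In finite transcendence degree we obtain partial results.
\end{abstract}

\section{Introduction}

A field extension $K/k$ is called \emph{Dedekind} if every intermediate field
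$L$ is the fixed field of $\Aut(K/L)$. The algebraic Dedekind extensions are
the Galois extensions, and an algebraically closed field of characteristic $0$
is Dedekind over each of its subfields. We show that in infinite transcendence
degree there are no other examples.

Barbilian [Ba] related Dedekind extensions to the following notion of
normality, which Krull [Kr] went on to study.

\begin{defi}
Let $k\subseteq L\subseteq K$. We say that $K$ is normal at $L$ if every
irreducible polynomial over $L$ with a root in $K$ splits in $K$. The
extension $K/k$ is normal if $K$ is normal at every intermediate field.
\end{defi}

\noindent Krull asked whether a transcendental normal extension can fail to be
algebraically closed. Our account of this history follows Basarab
[Bs, 2.5.1], who records the problem as open. We know of no earlier result
deciding it in any transcendence degree. The link with Dedekind extensions is
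the following part of Barbilian's theorem.

\begin{theorem}\label{barbilian}
A Dedekind extension is normal. If it is transcendental, then it has
characteristic $0$.
\end{theorem}

\begin{proof}
Let $a\in K$ be algebraic over an intermediate field $L$. The orbit $O$ of $a$
under $\Aut(K/L)$ is finite. The coefficients of $\prod_{b\in O}(T-b)$ are
fixed by this group, so they lie in $L$. Hence the minimal polynomial of $a$
over $L$ splits in $K$ and has distinct roots. In characteristic $p$ this fails
for $a$ transcendental over $k$ and $L=k(a^p)$.
\end{proof}

Our main result is that a normal extension of infinite transcendence degree is
algebraically closed. This is Theorem \ref{charp} in characteristic $p$ and
Theorem \ref{main} in characteristic $0$. It applies in particular whenever
$|K|>|k|+\aleph_0$.

We do not settle the problem in finite transcendence degree $n\geq1$. In
characteristic $0$ we show that $K$ has no proper solvable extension and no
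proper extension of degree at most $n+2$. In characteristic $p$ we show that
$K$ contains the algebraic closure of every intermediate field of transcendence
degree less than $n$. For $n=1$ in characteristic $p$ we also note a normal
extension which is separably closed but not perfect, so in that case the
question should be whether $K$ is separably closed.

Two of our tools are familiar. Symmetric functions of independent elements have
been used to show that fields are algebraically closed by Macintyre, McKenna
and van den Dries [MMD] for fields with quantifier elimination, and by Gogacz
and Krupi\'nski [GK] for generically stable regular fields. Additive
polynomials go back to Ore [Or], and are used in a related way by Wagner [Wa]
for minimal fields. Kedlaya and Poonen [KP] study a neighbouring conjecture,
in which $\Aut(K/k)$ is assumed to have finitely many orbits on $K\setminus k$.

Throughout, $\Omega$ is an algebraic closure of $K$. If $G$ is a group of
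automorphisms of a field $F$, then $F^G$ is its fixed field.

\section{$\chr k=p>0$}

\noindent The first lemma holds in every characteristic.

\begin{lemma}\label{fibre}
Let $K/k$ be normal, let $L$ be an intermediate field, and let $x\in K$ be
transcendental over $L$. If $f\in L[T]$ is nonconstant and $y\in\Omega$
satisfies $f(y)=f(x)$, then $y\in K$.
\end{lemma}

\begin{proof}
The element $u=f(x)$ is transcendental over $L$. The polynomial $U-f(T)$ is
monic of degree one in $U$, so it is irreducible in $L[T,U]$. By Gauss's lemma,
$f(T)-u$ is irreducible over $L(u)$. It has the root $x$ in $K$, so all its
roots are in $K$.
\end{proof}

\begin{theorem}\label{charp}
Let $K/k$ be a normal extension of characteristic $p>0$.
\begin{enumerate}
\item If $L$ is an intermediate field and $K/L$ is not algebraic, then $K$
contains the algebraic closure of $L$ in $\Omega$.
\item If $\trdeg(K/k)\geq2$, then $K$ is perfect.
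\item If $\trdeg(K/k)$ is infinite, then $K$ is algebraically closed.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a\in\Omega$ be algebraic over $L$. The elements $a,a^p,a^{p^2},\ldots$ are
linearly dependent over $L$, so $a$ is a root of a nonzero polynomial
$$f(T)=c_0T+c_1T^p+\cdots+c_rT^{p^r}\in L[T].$$
Choose $x\in K$ transcendental over $L$. Since $f$ is additive, $f(x+a)=f(x)$.
By Lemma \ref{fibre} we have $x+a\in K$, and so $a\in K$. This proves 1.

For 2, apply 1 to $L=k(b)$ for each $b\in K$. For 3, every element of $\Omega$
is algebraic over an intermediate field $L$ that is finitely generated over
$k$, and $K$ is not algebraic over such an $L$.
\end{proof}

\noindent The bound in 2 is sharp.

\begin{theorem}
Let $k$ be algebraically closed of characteristic $p$, let $t$ be
transcendental over $k$, and let $K$ be the separable closure of $k(t)$. Then
$K/k$ is normal and $K$ is not perfect.
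\end{theorem}

\begin{proof}
The element $t$ has no $p$-th root in $K$, and $K$ is clearly normal at $k$.
Let $L$ be another intermediate field and choose $s\in L\setminus k$. The field
$E=k(t,s)$ is a function field in one variable over $k$, in which $s$ has a
pole of finite order. So $s=u^{p^r}$ for some $r\geq0$ and some
$u\in E\setminus E^p$. As $k$ is perfect, $E/k(u)$ is separable
[St, Proposition 3.10.2]. Thus $K$ is also the separable closure of $k(u)$.

An automorphism of $\Omega$ over $L$ fixes $s$, hence $u$, and therefore maps
$K$ onto itself. These automorphisms act transitively on the roots of any
irreducible polynomial over $L$. So $K$ is normal at $L$.
\end{proof}

By Theorem \ref{charp}, a normal extension of characteristic $p$ and finite
transcendence degree $n\geq2$ is closed under all algebraic functions of $n-1$
variables over $k$. If it is not algebraically closed, then some algebraic
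function cannot be built from these by composition and field operations. A
counterexample in this range would therefore give a lower bound of the kind
sought in the algebraic form of Hilbert's thirteenth problem. See [RS] for that
problem.

\section{$\chr k=0$ and $\trdeg(K/k)\geq\aleph_0$}

\noindent Given a finite extension of $K$, we find an element whose conjugates
are algebraically independent over $k$. We then add one more independent
element, taken from $K$, and use normality to exchange it with the conjugates.

\begin{lemma}\label{core}
Let $k\subseteq F\subseteq\Omega$ be a field and let $G$ be a finite group of
$k$-automorphisms of $F$. Let $H$ be a subgroup of $G$ such that
\begin{enumerate}
\item $\bigcap_{g\in G}gHg^{-1}=1$,
\item $F^H\subseteq K$,
\item $K$ is normal at $F^G$.
\end{enumerate}
Then $F\subseteq K$.
\end{lemma}

\begin{proof}
The extension $F/F^G$ is Galois with group $G$. For $a\in F^H$ and $g\in G$,
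the element $g(a)$ is a root of the minimal polynomial of $a$ over $F^G$, so it
lies in $K$. Hence $K$ contains all the fields $g(F^H)=F^{gHg^{-1}}$. By 1 and
the Galois correspondence, their compositum is $F$.
\end{proof}

\begin{lemma}\label{generic}
Let $K/k$ have characteristic $0$ and infinite transcendence degree, and
suppose that $K$ has an extension of finite degree $m$. Then there are
$y_0\in K$ and $y_1,\ldots,y_m\in\Omega$ such that
\begin{enumerate}
\item $y_0,y_1,\ldots,y_m$ are algebraically independent over $k$,
\item $\Gal(\Omega/K)$ permutes $y_1,\ldots,y_m$ transitively.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha_1,\ldots,\alpha_m$ be the conjugates over $K$ of a primitive
element of the extension, and put $k'=k(\alpha_1,\ldots,\alpha_m)$. Since
$\trdeg(k'/k)$ is finite, there are $y_0,t_1,\ldots,t_m\in K$ algebraically
independent over $k'$. For $1\leq i\leq m$ let
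$$y_i=t_1+t_2\alpha_i+\cdots+t_m\alpha_i^{m-1}.$$
The Vandermonde matrix of the $\alpha_i$ is invertible over $k'$, so
$$k'(y_0,y_1,\ldots,y_m)=k'(y_0,t_1,\ldots,t_m).$$
This field has transcendence degree $m+1$ over $k'$, which gives 1. The group
$\Gal(\Omega/K)$ permutes $y_1,\ldots,y_m$ in the same way as it permutes
$\alpha_1,\ldots,\alpha_m$, which gives 2.
\end{proof}

\begin{theorem}\label{main}
Let $K/k$ have characteristic $0$ and infinite transcendence degree. The
following are equivalent.
\begin{enumerate}
\item $K$ is algebraically closed.
\item $K/k$ is Dedekind.
\item $K/k$ is normal.
\item $K$ is normal at $k(B)$ for every finite set $B\subseteq K$ that is
algebraically independent over $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
That 1 implies 2 is classical. Let $L$ be an intermediate field and let
$a\in K\setminus L$. If $a$ is algebraic over $L$, send it to a different
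conjugate. Otherwise send it to $a+1$. In either case the resulting
$L$-embedding of $L(a)$ extends, by means of a transcendence basis, to an
automorphism of $K$. By Theorem \ref{barbilian}, 2 implies 3, and 3 trivially
implies 4.

Assume 4, and suppose that $K$ has an extension of finite degree $m$. Take
$y_0,\ldots,y_m$ as in Lemma \ref{generic} and put $F=k(y_0,\ldots,y_m)$. By
independence, the symmetric group $G=S_{m+1}$ acts faithfully on $F$ by
permuting the $y_i$. Let $H$ be the stabilizer of $y_0$. We check the three
hypotheses of Lemma \ref{core}.

The conjugates of $H$ are the stabilizers of the $y_i$, and their intersection
is trivial. The field $F^H$ is generated over $k$ by $y_0$ and the elementary
symmetric functions of $y_1,\ldots,y_m$. These are fixed by $\Gal(\Omega/K)$,
so $F^H\subseteq K$. Finally $F^G=k(B)$, where $B$ consists of the elementary
symmetric functions of $y_0,\ldots,y_m$. The set $B$ is algebraically
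independent over $k$ and is contained in $F^H\subseteq K$. So $K$ is normal at
$F^G$.

It follows that $F\subseteq K$. Then $\Gal(\Omega/K)$ fixes each of the
distinct elements $y_1,\ldots,y_m$, while permuting them transitively. Hence
$m=1$, and $K$ is algebraically closed.
\end{proof}

\section{$\chr k=0$ and $\trdeg(K/k)<\aleph_0$}

\noindent In this section $K/k$ is a normal extension of characteristic $0$ and
finite transcendence degree $n\geq1$. There may now be no element of $K$
transcendental over the field $k'$ in the proof of Lemma \ref{generic}. We
obtain independence from derivations instead, and we use cross-ratios to lower
the number of independent elements needed.

\begin{lemma}\label{radical}
$K$ contains all roots of unity, and for every $r\geq1$ each element of $K$ is
an $r$-th power in $K$.
\end{lemma}

\begin{proof}
Let $x\in K$ be transcendental over $k$. If $\zeta^r=1$, then Lemma \ref{fibre}
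with $f=T^r$ gives $\zeta x\in K$. So $K$ contains all roots of unity.

Fix $r$ and let $P=\{a^r\mid a\in K\}$. Then $P\setminus\{0\}$ is a
multiplicative group containing $-1$. If $x\in K$ is transcendental over $k$
and $y^r=1-x^r$, then Lemma \ref{fibre} with $f=T^r(1-T^r)$ gives $y\in K$. So
$1-a\in P$ whenever $a\in P$ is transcendental over $k$. It follows that
\begin{equation}\label{sum}
a,b\in P\setminus\{0\}\ \hbox{ and }\ a/b\hbox{ transcendental over }k
\quad\Longrightarrow\quad a+b\in P.
\end{equation}

We claim that $c+1\in P$ for every $c\in P$. This is clear for $c=0$ and
$c=-1$, and it follows from (\ref{sum}) if $c$ is transcendental over $k$. In
the remaining case choose $a\in P$ transcendental over $k$. Three applications
of (\ref{sum}) show in turn that $a+c$, $a+c+1$ and $(a+c+1)+(-a)$ belong to
$P$. This proves the claim.

Since $a+b=b(a/b+1)$ for $b\neq0$, the set $P$ is closed under addition, and so
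it is a subfield of $K$. The $(r-1)$-st finite difference of $T^r$ is $r!\,T+d$
for an integer $d$. Thus, for $a\in K$, the element $r!\,a+d$ is an integer
linear combination of $a^r,(a+1)^r,\ldots,(a+r-1)^r$. Hence $a\in P$.
\end{proof}

\begin{lemma}\label{ratios}
Suppose that $K$ has an extension of degree $m$, where $3\leq m\leq n+2$. Then
there are distinct $y_1,\ldots,y_m\in\Omega$, permuted transitively by
$\Gal(\Omega/K)$, such that the elements
$$\rho_i=\frac{y_i-y_1}{y_2-y_1}\qquad(3\leq i\leq m)$$
are algebraically independent over $k$.
\end{lemma}

\begin{proof}
Write the extension as $E=K(\alpha)\subseteq\Omega$, and let $t_1,\ldots,t_n$
be a transcendence basis of $K/k$. For $1\leq j\leq m-2$, let $\partial_j$ be
the unique extension of $\partial/\partial t_j$ to a derivation of $\Omega$. It
maps $K$ into $K$ and $E$ into $E$, and by uniqueness it commutes with
$\Gal(\Omega/K)$.

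For $a,b\in\mathbb Q^{m-2}$ put
$$y=\alpha+\sum_{l=1}^{m-2}(a_lt_l+b_l)\alpha^{l+1}.$$
Then
$$\partial_jy=\partial_j\alpha+a_j\alpha^{j+1}
+\sum_{l=1}^{m-2}(a_lt_l+b_l)\,\partial_j(\alpha^{l+1}).$$
These formulas express the determinant of
$1,y,\partial_1y,\ldots,\partial_{m-2}y$, with respect to the basis
$1,\alpha,\ldots,\alpha^{m-1}$, as a polynomial $D(a,b)$ with coefficients in
$K$. Substitute $-a_lt_l$ for $b_l$ in this polynomial. The result is the
determinant of
$$1,\quad\alpha,\quad\partial_1\alpha+a_1\alpha^2,\quad\ldots,\quad
\partial_{m-2}\alpha+a_{m-2}\alpha^{m-1},$$
in which the monomial $a_1\cdots a_{m-2}$ has coefficient $1$. So $D$ is not
the zero polynomial, and we may fix rational $a,b$ with $D(a,b)\neq0$.

Now $1,y,\partial_1y,\ldots,\partial_{m-2}y$ is a basis of $E$ over $K$. Let
$y_1,\ldots,y_m$ be the images of $y$ under the $K$-embeddings of $E$ in
$\Omega$. As $E/K$ is separable, the vectors
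\begin{equation}\label{basis}
(1)_i,\quad(y_i)_i,\quad(\partial_1y_i)_i,\quad\ldots,\quad(\partial_{m-2}y_i)_i
\end{equation}
form a basis of $\Omega^m$. In particular the $y_i$ are not all equal, and we
number them so that $y_1\neq y_2$.

Suppose that $\rho_3,\ldots,\rho_m$ are algebraically dependent over $k$.
Differentiating a relation of least degree shows that the square matrix
$(\partial_j\rho_i)$ is singular. So some combination
$\partial=\sum c_j\partial_j$, with $c_j\in\Omega$ not all zero, kills
$\rho_3,\ldots,\rho_m$. It also kills $\rho_1=0$ and $\rho_2=1$. From
$y_i=y_1+\rho_i(y_2-y_1)$ we get
$$\partial y_i=\partial y_1+\frac{\partial(y_2-y_1)}{y_2-y_1}\,(y_i-y_1)
\qquad(1\leq i\leq m).$$
This is a nontrivial linear relation among the vectors (\ref{basis}), a
contradiction. So $\rho_3,\ldots,\rho_m$ are independent. In particular the
$y_i$ are distinct, and they are the conjugates of $y$ over $K$.
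\end{proof}

\begin{theorem}
Let $K/k$ be a normal extension of characteristic $0$ and finite transcendence
degree $n\geq1$. Then
\begin{enumerate}
\item every polynomial over $K$ with solvable Galois group splits in $K$,
\item every nonconstant polynomial over $K$ of degree at most $\max(4,n+2)$
splits in $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
A nontrivial finite Galois extension with solvable group contains a cyclic
extension of prime degree. By Lemma \ref{radical} and Kummer theory, $K$ has no
such extension. This proves 1, and it proves 2 in degrees at most $4$.

Suppose that $K$ has an extension of degree $m$ with $5\leq m\leq n+2$. Take
$y_1,\ldots,y_m$ as in Lemma \ref{ratios}, and put $y_0=\infty$ and
$F=k(\rho_3,\ldots,\rho_m)$. We first define an action of $G=S_{m+1}$ on $F$.

Let $z_0,\ldots,z_m$ be indeterminates, and let $C$ be the field generated over
$k$ by their cross-ratios. The group $G$ acts on $C$ by permuting the $z_i$.
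Let $R_i$ be the image of $z_i$ under the fractional linear transformation
taking $z_0,z_1,z_2$ to $\infty,0,1$. Then $R_3,\ldots,R_m$ are algebraically
independent over $k$ and generate $C$. A $3$-cycle on $z_0,z_1,z_2$ moves
$R_3$, and every nontrivial normal subgroup of $G$ contains all $3$-cycles. So
the action is faithful.

By Lemma \ref{ratios}, there is a $k$-isomorphism $C\to F$ sending $R_i$ to
$\rho_i$. It sends each cross-ratio of the $z_i$ to the corresponding
cross-ratio of the $y_i$. We use it to transfer the action of $G$ to $F$.

Let $H$ be the stabilizer of the index $0$. Each $\sigma\in\Gal(\Omega/K)$
permutes $y_1,\ldots,y_m$, and acts on $F$ as the corresponding element of $H$.
So $F^H$ is fixed by $\Gal(\Omega/K)$, that is, $F^H\subseteq K$. The conjugates
of $H$ in $G$ have trivial intersection, and Lemma \ref{core} gives
$F\subseteq K$.

Thus every $\sigma\in\Gal(\Omega/K)$ acts trivially on $F$. Since $G$ acts
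faithfully, $\sigma$ fixes every $y_i$. This contradicts transitivity, and
proves 2.
\end{proof}

\bigskip

\begin{center}
REFERENCES
\end{center}

\begin{enumerate}

\item[{[Ba]}] D. Barbilian, {\em Solution exhaustive du probl\`eme de Steinitz},
Acad. Repub. Pop. Rom\^ane Stud. Cerc. Mat. 2 (1951), 195--259.

\item[{[Bs]}] \c S. A. Basarab, {\em A more general framework for coGalois
theory}, arXiv:1311.0697.

\item[{[GK]}] T. Gogacz and K. Krupi\'nski, {\em On regular groups and fields},
arXiv:1211.3852.

\item[{[KP]}] K. S. Kedlaya and B. Poonen, {\em Orbits of automorphism groups of
fields}, arXiv:math/0407473.

\item[{[Kr]}] W. Krull, {\em \"Uber eine Verallgemeinerung des
Normalk\"orperbegriffs}, J. Reine Angew. Math. 191 (1953), 54--63.

\item[{[MMD]}] A. Macintyre, K. McKenna and L. van den Dries, {\em Elimination
of quantifiers in algebraic structures}, Adv. Math. 47 (1983), 74--87.

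\item[{[Or]}] O. Ore, {\em On a special class of polynomials}, Trans. Amer.
Math. Soc. 35 (1933), 559--584.

\item[{[RS]}] Z. Reichstein and F. Scavia, {\em The resolvent degree of the
general polynomial of degree $n$ is at most $n-\sqrt n$}, arXiv:2612.01424.

\item[{[St]}] H. Stichtenoth, {\em Algebraic Function Fields and Codes}, second
edition, Graduate Texts in Mathematics 254, Springer, 2009.

\item[{[Wa]}] F. O. Wagner, {\em Minimal fields}, J. Symbolic Logic 65 (2000),
1833--1835.

\end{enumerate}

\end{document}
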